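# The Capacity Region of Interfering Cells without Base Station Cooperation: A Large System Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity region of a two-cell uplink whose base stations do not cooperate. Each base station has $N$ antennas and serves $K$ users over i.i.d. Rayleigh fading known only to the receivers, and $N$ and $K$ grow with a fixed ratio. For every SNR, cross channel gain and load, the capacity region per antenna converges to the region of Han–Kobayashi coding with Gaussian codebooks and power control. The converse applies to all codes, and it still holds when the users of a cell encode jointly. It therefore also gives the large system capacity region of the two-user MIMO fading interference channel. The result extends to a ring of any number of cells in which each cell interferes with one neighbor.

The proof has two parts. We first prove the decoupling formula of random linear channels for arbitrary codes of arbitrary length. We then show that, at the effective SNRs that matter, any code is dominated by a two-layer Gaussian code.

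## I. Introduction

### A. Background

The value of base station (BS) cooperation is the difference between two capacities. With multi-cell processing (MCP), the network is a single multiple access or broadcast channel, and its capacity is understood [2]. Without cooperation it is an interference network, and its capacity is unknown even for two cells.

Studies of cooperation therefore compare particular schemes. Muharar, Zakhour and Evans [1], building on [3], consider two cells with $N$ antennas and $K$ users each, direct gain $1$ and cross gain $\epsilon$. They let $N,K\to\infty$ and compare MCP, coordinated beamforming and single-cell processing under limited feedback, using regularized channel inversion. Such comparisons do not show whether a better code could recover the gain credited to cooperation. That requires a converse for an interference network.

In this paper we show that the large system limit makes an exact converse possible. We treat the uplink of the network in [1].

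### B. Contributions

Our main result, Theorem 1, is a single-letter description of the limiting capacity region for all channel gains. Each user splits its message into a common and a private part and uses Gaussian codebooks. Each BS decodes its own users and the common parts of the interfering users. Lattice codes, non-Gaussian inputs, further layers, switching off some users and joint encoding within a cell can each add only $o(N)$ to the sum-rate of a cell.

The converse rests on two tools.

- Theorem 2 expresses the mutual information of a large fading MIMO channel through parallel Gaussian channels. It assumes no independence across antennas or time, and its error does not depend on the blocklength.
- Lemma 2 compares an arbitrary code with a two-layer Gaussian code over parallel channels that need not be degraded.

The theorem covers the uplink with separate users. It also covers a downlink without feedback in which the receive antennas of each cell belong to one terminal. It does not cover the downlink with single-antenna users and channel feedback, which is the case analyzed in [1].

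### C. Related Works

The Han–Kobayashi scheme [4] is optimal for the scalar Gaussian interference channel under strong interference [5]. Treating interference as noise is sum-rate optimal when the interference is weak enough [6]. For general gains the scheme is within one bit of capacity [7]. For MIMO channels the known gap grows with the number of antennas [8], so it does not identify the capacity per antenna. With isotropic fading and no transmitter channel knowledge, the degrees of freedom are known [9]. For cellular uplinks, [10] gives conditions under which treating inter-cell interference as noise is optimal in generalized degrees of freedom.

Exact optimality cannot be taken for granted. The Han–Kobayashi region is strictly suboptimal for some discrete channels [11], and non-Gaussian inputs can outperform Gaussian ones in scalar fading and interference problems [12]. We know of no earlier exact capacity region, even per antenna, for two mutually interfering Gaussian links at all gains.

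Large system rates for Gaussian inputs are classical [13], [14]. The decoupling formula for other i.i.d. inputs was derived by the replica method [15] and proved in [16], [17]. It has been used to evaluate fixed signaling schemes under interference [18]. A converse needs the formula for arbitrary codebooks.

Our proof of it borrows three ideas: adaptive interpolation [19], the regularity of a free energy at a contact point in the Hamilton–Jacobi approach [20], and the conditional Gaussianity of random projections [16]. Lemma 3 is a transport argument in the spirit of [21]. Lemma 2 builds on the single-crossing property of the minimum mean-square error (MMSE) [22]. Its special case of constant SNR vectors is close to the optimality of superposition codes under an MMSE constraint [23].

### D. Paper Organization and Notation

Section II describes the model. Section III states the capacity region and two consequences. Section IV develops the two tools, Section V proves the main theorem, and Section VI concludes. The appendices list the standard results we use and prove Theorem 2.

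Logarithms are natural. $H(\cdot)$ and $h(\cdot)$ denote entropy and differential entropy. For vectors indexed by the time slot $t=1,\dots,n$, we write $\langle a\rangle=\frac1n\sum_t a_t$. Products, functions, inequalities, maxima ($\vee$) and minima ($\wedge$) of such vectors act slot by slot. We write $a^+=a\vee0$.

## II. System Model

### A. Channel

There are $L\ge2$ cells, indexed modulo $L$. Each has $K$ single-antenna users and a BS with $N$ antennas, and $\beta=K/N$ is fixed. In slot $t$, BS $i$ receives

$$
Y_i(t)=\sqrt{g_i}\,\mathbf H_i(t)X_i(t)+\sqrt{\epsilon_i}\,\mathbf G_i(t)X_{i-1}(t)+Z_i(t), \tag{1}
$$

where $X_i(t)\in\mathbb C^K$ collects the symbols of cell $i$ and $Z_i(t)\sim\mathcal{CN}(0,\mathbf I_N)$. The entries of all channel matrices are i.i.d. $\mathcal{CN}(0,1/N)$, also across slots. They are known to the receiving BS and unknown to the users. The gains $g_i,\epsilon_i\ge0$ are arbitrary. The case $L=2$ is the two-cell network, and general $L$ is the soft-handoff ring of [24].

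Each user of cell $i$ has an independent message for BS $i$ and average power at most $P_i$. Let $R_i$ be the sum-rate of cell $i$ divided by $N$, and let $\mathcal C_N$ be the closure of the set of achievable vectors $(R_1,\dots,R_L)$.

Let $\mathcal C_N^+\supseteq\mathcal C_N$ be the corresponding set when the users of each cell share their messages and their total power $KP_i$. For $L=2$, this is the normalized capacity region of the MIMO interference channel with $K$ antennas per transmitter and $N$ per receiver.

### B. Limiting Rates of Gaussian Codebooks

Put $c(s)=s-1-\log s$. For $x,y\ge0$, define

$$
F(x,y)=\min_{0<s\le1}\big[\beta\log(1+sx)+\beta\log(1+sy)+c(s)\big]. \tag{2}
$$

The minimizer $\eta(x,y)$ is the unique root of

$$
s+\frac{\beta sx}{1+sx}+\frac{\beta sy}{1+sy}=1 .
$$

It is continuous and decreasing in $x$ and $y$. The function $F$ is increasing in both arguments. It is the limiting mutual information per antenna for two groups of Gaussian inputs with received powers $x$ and $y$ (Appendix A).

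### C. The Han–Kobayashi Region

A *power policy* is a finitely supported joint law of $(p_i,q_i)_{i\le L}$ with $0\le q_i\le p_i$ and $\mathbb Ep_i\le P_i$. Here $p_i$ is the power of a user in a slot and $q_i$ is its private part. For $x\in\{0,q_i,p_i\}$ and $y\in\{q_{i-1},p_{i-1}\}$, let

$$
f_i(x,y)=\mathbb E\big[F(g_ix,\epsilon_iy)-F(0,\epsilon_iq_{i-1})\big].
$$

Let $\mathcal H$ be the closure of the set of $(R_i)$ for which there are a policy and common rates $r_i\in[0,R_i]$ such that, for all $i$,

$$
\begin{aligned}
R_i-r_i&\le f_i(q_i,q_{i-1}), &\quad R_i-r_i+r_{i-1}&\le f_i(q_i,p_{i-1}),\\
R_i&\le f_i(p_i,q_{i-1}), & R_i+r_{i-1}&\le f_i(p_i,p_{i-1}),\\
&& r_{i-1}&\le f_i(0,p_{i-1}).
\end{aligned} \tag{3}
$$

The set $\mathcal H$ is compact and convex. By Carathéodory's theorem, policies with $6L+1$ atoms suffice. The region is stable under small errors in (3).

**Lemma 1.** *Suppose that real numbers $R_i$ and $r_i\ge0$ satisfy (3) with $\lambda\ge0$ added to every right-hand side. Then $\big((R_i-3\lambda)^+\big)_i\in\mathcal H$.*

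*Proof.* Put $R_i'=(R_i-3\lambda)^+$ and $r_i'=(r_i-\lambda)^+\wedge R_i'$. Then $R_i'-r_i'\le(R_i-r_i-2\lambda)^+$. Each left-hand side of (3) is now bounded by a sum of at most two positive parts. If all of them are nonzero, the original inequality applies. If one or both vanish, use the inequality for the remaining term and the fact that $f_i$ is nonnegative and increasing. ∎

## III. The Capacity Region without Cooperation

**Theorem 1.** *For all $L$, $\beta$, gains and powers, both $\mathcal C_N$ and $\mathcal C_N^+$ converge to $\mathcal H$ in Hausdorff distance as $N\to\infty$.*

*Proof.* See Section V. ∎

### A. The Symmetric Two-Cell Network

**Corollary 1.** *Let $L=2$, $g_i=1$, $\epsilon_i=\epsilon$ and $P_i=P$. The sum capacity divided by $2N$ converges to*

$$
C(\epsilon)=\sup\ \min\Big\{f_1(p_1,q_2),\ f_1(q_1,p_2),\ \tfrac12\big[f_1(q_1,q_2)+f_1(p_1,p_2)\big]\Big\}, \tag{4}
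$$

*where the supremum is over policies that are invariant under exchanging the cells.*

*Proof.* Mixing a solution of (3) with its mirror image preserves the sum-rate. We may therefore take an invariant policy with $R_1=R_2=R$ and $r_1=r_2=r$. Eliminating $r$ leaves the three bounds in (4), together with $R\le f_1(p_1,p_2)$ and $R\le f_1(q_1,q_2)+f_1(0,p_2)$.

The first extra bound follows from $R\le f_1(p_1,q_2)$. The second follows from $R\le f_1(q_1,p_2)$, because $\partial F/\partial x=\beta\eta/(1+\eta x)$ decreases in $y$. ∎

With MCP, the corresponding capacity is $F((1+\epsilon)P,0)$ [25]. The exact gain per antenna from BS cooperation is thus $F((1+\epsilon)P,0)-C(\epsilon)$. The choice $q_i=p_i=P$ in (4) gives the usual single-cell processing baseline, $F(P,\epsilon P)-F(0,\epsilon P)$.

### B. Heavy Load

**Corollary 2.** *Let $P_i=S_i/\beta$. As $\beta\to\infty$, $\mathcal H$ converges to the region defined by (3) with $F(x,y)=\log(1+x+y)$ and $\mathbb Ep_i\le S_i$.*

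*Proof.* We have $z-z^2/(2\beta)\le\beta\log(1+z/\beta)\le z$ and $\min_s[sz+c(s)]=\log(1+z)$. Hence

$$
0\le\log(1+x+y)-F(x/\beta,y/\beta)\le\log(1+x+y)\wedge\frac{(x+y)^2}{\beta}.
$$

The mean of the right-hand side tends to zero uniformly over laws with bounded $\mathbb E(x+y)$. Now apply Lemma 1, whose proof holds for both rate functions. ∎

For $L=2$, these are the rates of Gaussian Han–Kobayashi coding with power control on the *scalar* Gaussian interference channel. They are therefore exactly the capacity region per antenna of its heavily loaded large system counterpart.

## IV. Arbitrary Codes in the Large System Limit

Let $X=(X(1),\dots,X(n))$ be a finitely valued random sequence in $\mathbb C^D$. For $\gamma\in\mathbb R_+^n$, the *side channel* $S_\gamma$ has outputs $\sqrt{\gamma_t}X(t)+Z(t)$ with standard Gaussian noise. Define

$$
I_X(\gamma)=\frac1{nN}I(X;S_\gamma),\qquad J_X=\frac1{nN}I(X;Y\mid\mathbf H).
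$$

Here $Y(t)=\mathbf H(t)X(t)+Z(t)$, and the $N\times D$ matrices $\mathbf H(t)$ have i.i.d. $\mathcal{CN}(0,1/N)$ entries. We write $I_{X|V=v}$ for the function $I_X$ of the conditional law.

### A. Decoupling

**Theorem 2.** *Let $D\le bN$ and $\|X(t)\|^2\le AN$ for all $t$. There is a constant $\kappa$, depending only on $A$ and $b$, such that the following hold for all $n$ and $N$.*

*(a) For every $s\in(0,1]^n$,*

$$
J_X\le I_X(s)+\langle c(s)\rangle+2A/\sqrt N .
$$

*(b) There is a finitely valued $V$, jointly distributed with $X$, such that $H(V)\le\kappa n\sqrt N$ and*

$$
J_X\ge\sum_v\Pr(V=v)\min_{s\in(0,1]^n}\big[I_{X|V=v}(s)+\langle c(s)\rangle\big]-\kappa N^{-1/32}.
$$

*Proof.* See Appendix B. ∎

Applying (a) to each conditional law shows that (b) is asymptotically an equality. The variable $V$ cannot be omitted, since a code may use a few message bits to choose its power in each slot.

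### B. Comparison with a Two-Layer Gaussian Code

Now let $D=K$ and $p_t=\mathbb E\|X(t)\|^2/K$. For $q\in\mathbb R_+^n$, put

$$
G_q(\gamma)=\beta\langle\log(1+\gamma q)\rangle .
$$

The Gaussian bound gives $I_X\le G_p$. The next lemma adds a bound of the form $r+G_q$. This is the mutual information of a superposition code whose common layer has rate $r$ and is decoded.

**Lemma 2.** *Fix $X$ and $u\in\mathbb R_+^n$. For each pair $a\le b$ in $\mathbb R_+^n$ there is a nonempty convex set $\mathcal Q(a,b)\subseteq\prod_t[0,p_t]$, and the correspondence $\mathcal Q$ has a closed graph, such that the following holds. If $q\in\mathcal Q(a,b)$ and $r=I_X(u)-G_q(u)$, then*

$$
I_X(\gamma)\le r+G_q(\gamma)\qquad\text{for }\gamma=a,\ \text{for }\gamma=b,\ \text{and for all }\gamma\le u. \tag{5}
$$

*In particular, $r\ge0$.*

*Proof.* Write the MMSE per antenna in slot $t$ as

$$
\frac1K\mathbb E\|X(t)-\mathbb E[X(t)|S_\gamma]\|^2=\frac{\varphi_t(\gamma)}{1+\gamma_t\varphi_t(\gamma)} .
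$$

If this MMSE equals $\mu$, then after a further independent observation at SNR $\theta$ in slot $t$, a linear estimator achieves $\mu/(1+\theta\mu)$. Observations in other slots can only reduce the error. So $\varphi_t$ is continuous, is nonincreasing in every coordinate of $\gamma$, and satisfies $0\le\varphi_t\le p_t$.

Let $\Psi=I_X-G_q$. By the I-MMSE identity, $\partial\Psi/\partial\gamma_t$ has the sign of $\varphi_t(\gamma)-q_t$.

Define $\mathcal Q(a,b)$ by $0\le q_t\le\varphi_t(u)$ and the implications

$$
\begin{aligned}
a_t>u_t&\Rightarrow q_t\ge\varphi_t(u), &\qquad a_t<u_t&\Rightarrow q_t\le\varphi_t(a\vee u),\\
b_t>u_t&\Rightarrow q_t\ge\varphi_t(a\vee u), & b_t<u_t&\Rightarrow q_t\le\varphi_t(b\vee u).
\end{aligned}
$$

This is a product of intervals. Its graph is closed because the hypotheses are open conditions. It contains the vector with $q_t=\varphi_t(u)$ if $a_t>u_t$, with $q_t=\varphi_t(b\vee u)$ if $b_t<u_t$, and with $q_t=\varphi_t(a\vee u)$ otherwise.

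We must show that $\Psi(\gamma)\le\Psi(u)$. Move along the straight segments

$$
u\to a\vee u\to a,\qquad u\to a\vee u\to b\vee u\to b,\qquad u\to\gamma\le u .
$$

By the defining conditions and the monotonicity of $\varphi_t$, a coordinate increases only where $\varphi_t\le q_t$ and decreases only where $\varphi_t\ge q_t$. Thus $\Psi$ does not increase along any of these paths. Taking $\gamma=0$ gives $r\ge0$. ∎

Neither $a$ nor $b$ has to be comparable with $u$. This matters because power control can make the cross link stronger than the direct link in some slots and weaker in others.

## V. Proof of Theorem 1

### A. Converse

Consider a code for $\mathcal C_N^+$. Its inputs $X_1,\dots,X_L$ are independent and finitely valued. Fano's inequality and the chain rule give

$$
R_i\le J_{(\sqrt{g_i}X_i,\ \sqrt{\epsilon_i}X_{i-1})}-J_{\sqrt{\epsilon_i}X_{i-1}}+o_n(1). \tag{6}
$$

In this subsection, $C$ denotes constants that depend only on $\beta$, the gains and the powers.

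*1) Truncation.* Fix $A\ge3$ and replace $X_j(t)$ by zero whenever $\|X_j(t)\|^2>AN$. To bound the effect on either term of (6), condition on the indicators of these events for the cells involved. This changes the output entropy by at most $2n\log2$.

The expected fraction $\nu$ of affected slots is at most $C/A$, and the outputs in the other slots are unchanged. Given those outputs, the entropy of the affected outputs is at least the noise entropy. By the Gaussian bound and Jensen's inequality, it exceeds the noise entropy by at most $nN\nu\log(1+C/\nu)$.

Each term of (6) therefore changes by at most $C(A^{-1}\log A+N^{-1})$. From now on the inputs are the truncated ones.

*2) Decoupling.* Apply Theorem 2(b) to $\sqrt{\epsilon_{j+1}}X_j$ to obtain $V_j$. Generate each $V_j$ from $X_j$ with independent randomness. The inputs remain independent given $V=(V_1,\dots,V_L)$.

Fix a value of $V$. Let $I_j$ and $p_j\in\mathbb R_+^n$ be the function $I_X$ and the power vector of the conditional law of $X_j$. Let $\sigma_i\in(0,1]^n$ minimize $I_{i-1}(\epsilon_is)+\langle c(s)\rangle$, and put

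$$
\rho_i=\min_{s\in(0,1]^n}\big[I_i(g_is)+I_{i-1}(\epsilon_is)+\langle c(s)\rangle\big]-I_{i-1}(\epsilon_i\sigma_i)-\langle c(\sigma_i)\rangle . \tag{7}
$$

Conditioning the first term of (6) on $V$ costs at most $H(V_i,V_{i-1})/(nN)$. Bound that term by Theorem 2(a) and the second term by Theorem 2(b). This gives

$$
R_i\le\mathbb E\rho_i+\lambda,\qquad \lambda=CA^{-1}\log A+\kappa' N^{-1/32}+o_n(1), \tag{8}
$$

where $\kappa'$ depends on $A$ but not on $n$ or the code.

*3) Choice of the private powers.* Keep $V$ fixed. For power vectors $x$ and $y$, define

$$
s_i(x,y)=\eta(g_ix,\epsilon_iy)\wedge\sigma_i .
$$

Given $q_i\in\prod_t[0,p_{i,t}]$ for all $i$, put

$$
u_i=\epsilon_{i+1}\sigma_{i+1},\qquad a_i=g_is_i(q_i,p_{i-1}),\qquad b_i=g_is_i(q_i,q_{i-1}).
$$

Since $\eta$ is decreasing, $a_i\le b_i$. Let $\mathcal Q_i$ be the correspondence of Lemma 2 for $X_i$ and $u_i$. The map $(q_i)\mapsto\prod_i\mathcal Q_i(a_i,b_i)$ has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(q_i)$. Let $r_i=I_i(u_i)-G_{q_i}(u_i)\ge0$.

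*4) The five inequalities.* We first note a scalar fact. Let $x\ge0$, $y\ge w\ge0$, $\sigma\in(0,1]$ and $s=\eta(x,y)\wedge\sigma$. Then

$$
\beta\log(1+sx)+\beta\log(1+sy)+c(s)-\beta\log(1+\sigma w)-c(\sigma)\le F(x,y)-F(0,w). \tag{9}
$$

If $\eta(x,y)\le\sigma$, this is immediate from (2). Otherwise, the left-hand side equals $\beta\log(1+\sigma x)+\beta\log\frac{1+\sigma y}{1+\sigma w}$, which increases with $\sigma$. We may then raise $\sigma$ to $\eta(x,y)$ and use the first case.

Now take $x\in\{q_i,p_i\}$ and $y\in\{q_{i-1},p_{i-1}\}$, and evaluate (7) at $s=s_i(x,y)$. The terms are bounded as follows.

- For the choice $x=p_i$, use $I_i\le G_{p_i}$. For the choice $x=q_i$, the vector $g_is$ is $a_i$ or $b_i$, so (5) gives $I_i(g_is)\le r_i+G_{q_i}(g_is)$.
- For the choice $y=p_{i-1}$, use $I_{i-1}\le G_{p_{i-1}}$. For the choice $y=q_{i-1}$, we have $\epsilon_is\le u_{i-1}$, so (5) gives $I_{i-1}(\epsilon_is)\le r_{i-1}+G_{q_{i-1}}(\epsilon_is)$.
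- By definition, $I_{i-1}(\epsilon_i\sigma_i)=r_{i-1}+G_{q_{i-1}}(\epsilon_i\sigma_i)$.

Applying (9) in each slot yields

$$
\rho_i-r_i\mathbf 1_{x}+r_{i-1}\mathbf 1_{y}\le\big\langle F(g_ix,\epsilon_iy)-F(0,\epsilon_iq_{i-1})\big\rangle, \tag{10}
$$

where $\mathbf 1_x$ indicates the choice $x=q_i$ and $\mathbf 1_y$ indicates the choice $y=p_{i-1}$.

For the fifth inequality, the minimality of $\sigma_i$ and the bound $I_{i-1}\le G_{p_{i-1}}$ give

$$
r_{i-1}+\langle F(0,\epsilon_iq_{i-1})\rangle\le I_{i-1}(\epsilon_i\sigma_i)+\langle c(\sigma_i)\rangle\le\langle F(0,\epsilon_ip_{i-1})\rangle . \tag{11}
$$

*5) Averaging.* Take as policy the law of $(p_{i,t},q_{i,t})_i$ with $V$ random and $t$ uniform. It meets the power constraints. Average (10) and (11) over $V$ and use (8). The numbers $R_i$ and $\mathbb Er_i$ then satisfy (3) up to $\lambda$, so Lemma 1 places $((R_i-3\lambda)^+)_i$ in $\mathcal H$. Letting $n\to\infty$, then $N\to\infty$, and then $A\to\infty$ proves the converse.

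### B. Achievability

Fix a solution of (3) and $\theta>0$. Use a time-sharing sequence drawn from the policy. Each user of cell $i$ sends a common stream of rate $(1-\theta)r_i/\beta$ and a private stream of rate $(1-\theta)(R_i-r_i)/\beta$.

The common codewords have independent $\mathcal{CN}(0,p_i-q_i)$ symbols. For each common message, the user has an independent private codebook with $\mathcal{CN}(0,q_i)$ symbols. It transmits the sum of the two codewords. BS $i$ jointly decodes its own $2K$ streams and the $K$ common streams of cell $i-1$.

Call a set $\mathcal S$ of these streams *admissible* if, whenever it contains the common stream of a user of cell $i$, it also contains that user's private stream. Let $\psi(\mathcal S)$ be the mutual information between the symbols of $\mathcal S$ and $Y_i$, given the other decoded streams, the channel and the time-sharing variable. By the standard analysis of superposition coding [26], decoding is reliable if every admissible set of positive rate has rate less than $\psi(\mathcal S)$.

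The streams form three classes: own private, own common and interfering common. There are five nonempty admissible unions of whole classes. By (12), the values of $\psi/N$ on them converge to the right-hand sides of (3). For large $N$, each such union therefore has rate at most $(1-\theta/2)\psi$.

The function $\psi$ is submodular, since the streams are independent. It is also invariant under permutations of the users within each cell. Let $\mathcal S$ be admissible, and average its indicator over these permutations to obtain a vector $w$. Convexity of the Lovász extension gives

$$
\psi(\mathcal S)\ge\int_0^1\psi(\{w\ge z\})\,dz .
$$

Each level set $\{w\ge z\}$ is an admissible union of whole classes, and the rate of $\mathcal S$ is the integral of their rates. So the rate of $\mathcal S$ is at most $(1-\theta/2)\psi(\mathcal S)$.

Hence $(1-\theta)(R_i)_i\in\mathcal C_N$ for all large $N$. Compactness of $\mathcal H$ makes the approximation uniform. Since $\mathcal C_N\subseteq\mathcal C_N^+$, Theorem 1 follows. ∎

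## VI. Conclusion

In the large system limit, the capacity region of two interfering cells with i.i.d. Rayleigh fading is achieved by Gaussian Han–Kobayashi coding with power control. This fixes the exact gain from BS cooperation in the uplink, at every SNR and cross gain.

We have not optimized the convergence rate, and our error bound is not informative for small arrays. The proof uses fading that is independent across slots and unknown to the transmitters. It also uses the fact that each cell interferes with only one receiver. Block fading, fully connected networks of three or more cells, and coordinated beamforming with feedback as in [1] remain outside its scope.

## Appendix A: Some Standard Results

**Gaussian channels.** Independent side channels $S_\gamma$ and $S_{\gamma'}$ are together equivalent to $S_{\gamma+\gamma'}$. Suppose the noise of $S_\gamma$ is independent of $(X,O)$. The I-MMSE identity [27] states that

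$$
\frac{\partial}{\partial\gamma_t}I(X;O,S_\gamma)=\mathbb E\|X(t)-\mathbb E[X(t)|O,S_\gamma]\|^2 .
$$

Consequently, even when $\gamma$ is a function of $O$,

$$
I(X;S_\gamma|O)\le\sum_t\mathbb E\big[\gamma_t\|X(t)-\mathbb E[X(t)|O]\|^2\big].
$$

**Random matrices** [14]. For independent $N\times K$ matrices $\mathbf H,\mathbf G$ with i.i.d. $\mathcal{CN}(0,1/N)$ entries and $K/N=\beta$,

$$
\frac1N\mathbb E\log\det(\mathbf I+x\mathbf H\mathbf H^H+y\mathbf G\mathbf G^H)\to F(x,y). \tag{12}
$$

If both dimensions of such a matrix are $O(N)$, its operator norm has a bounded second moment.

**Transport** [28]. A law at relative entropy $d$ from a standard Gaussian law can be coupled with it at mean squared distance at most $2d$.

**Submodular functions** [29]. If $\psi$ is submodular and $\psi(\emptyset)=0$, then $w\mapsto\int_0^1\psi(\{w\ge z\})\,dz$ is convex on the unit cube.

## Appendix B: Proof of Theorem 2

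A *row* is the observation $(\mathbf h(t),\ \mathbf h(t)X(t)+z(t))_{t\le n}$ made by one receive antenna. Let $O_{k,\gamma}$ consist of $k$ independent rows and $S_\gamma$. Put

$$
J(k,\gamma)=\frac{I(X;O_{k,\gamma})}{nN},\qquad m_t(k,\gamma)=\frac1N\mathbb E\|X(t)-\mathbb E[X(t)|O_{k,\gamma}]\|^2\le A .
$$

Then $J(N,0)=J_X$, $J(0,\gamma)=I_X(\gamma)$ and $n\,\partial J/\partial\gamma_t=m_t$. Each $m_t$ is nonincreasing in $\gamma$. Since the rows are i.i.d. given $X$, the function $J$ is concave in $k$.

A scalar added to $\gamma$ is added in every slot. Below, $\kappa$ denotes constants that depend only on $A$ and $b$.

### A. The Upper Bound

Subtract $\mathbf h(t)\mathbb E[X(t)|O_{k,\gamma}]$ from a new row and apply the Gaussian entropy bound. Together with $\log(1+m)\le sm+c(s)$, this gives

$$
J(k+1,\gamma)-J(k,\gamma)\le\tfrac1N\langle s\,m(k,\gamma)+c(s)\rangle .
$$

Since $s\le1$, the I-MMSE identity gives

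$$
J(k,\gamma+s/N)-J(k,\gamma)\ge\tfrac1N\langle s\,m(k,\gamma+1/N)\rangle .
$$

Let $\phi_k(\theta)=J(k,(1-k/N)s+\theta)$, and take $\gamma=(1-(k+1)/N)s+\theta$. Subtracting the two inequalities yields

$$
\phi_{k+1}(\theta)-\phi_k(\theta)\le\tfrac1N\big\langle c(s)+m(k,\gamma)-m(k,\gamma+1/N)\big\rangle .
$$

Average over $\theta\in[0,N^{-1/2}]$. The MMSE difference has average at most $A/\sqrt N$. Sum over $k<N$, and use $J_X\le\phi_N(\theta)$ and $\phi_0(\theta)\le I_X(s)+A\theta$. This proves part (a).

### B. Removing Dependence on the Noise

The lower bound uses side information that depends on the channel and the noise. The following lemma shows that this dependence is harmless when the side information has small entropy.

**Lemma 3.** *Let $W$ be a standard Gaussian vector independent of $X$, and let $T$ be finitely valued and jointly distributed with $(X,W)$. Let $O$ consist of at most $2N$ rows and two side channels, whose SNR vectors lie in $[0,1]^n$ and may depend on $T$. Suppose that $W$ lists the noises and the entries of $\sqrt N\mathbf h(t)$ used in $O$. Let $\widehat O$ be formed in the same way from a Gaussian vector independent of $(X,T)$. Then*

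$$
|I(X;O|T)-I(X;\widehat O|T)|\le\kappa\big(\sqrt{nN\,H(T)}+H(T)\big).
$$

*Proof.* Let $\mathsf P$ be the law of $(X,T,W)$, and let $\mathsf Q$ be the product of the laws of $(X,T)$ and $W$. Then $D(\mathsf P\|\mathsf Q)=I(W;T|X)\le H(T)$.

Write the outputs in slot $t$ as $\mathbf B_tX(t)+z_t$, where $\mathbf B_t$ stacks the rows and the side channels. The information density under $\mathsf Q$ is

$$
\imath(x,\tau,w)=-\log\sum_{x'}\Pr(X=x'|T=\tau)\exp\Big(-\sum_t\big(\|d_t\|^2+2\Re\, d_t^Hz_t\big)\Big),
$$

with $d_t=\mathbf B_t(x(t)-x'(t))$. We have $I(X;\widehat O|T)=\mathbb E_{\mathsf Q}\imath$ and

$$
I(X;O|T)=\mathbb E_{\mathsf P}\imath+D(\mathsf P_{O|X,T}\|\mathsf Q_{O|X,T})-D(\mathsf P_{O|T}\|\mathsf Q_{O|T}).
$$

Both conditional divergences lie in $[0,H(T)]$.

Given $(X,T)$, couple $W$ with a standard Gaussian $\widehat W$ so that $\mathbb E\|W-\widehat W\|^2\le2H(T)$. Let $e_t$ be the norm of the part of $W-\widehat W$ in slot $t$. Since $\|x(t)-x'(t)\|\le2\sqrt{AN}$, we have $\|d_t-\hat d_t\|\le\kappa e_t$ and $\|\hat d_t\|\le\kappa\sqrt N\|\widehat{\mathbf B}_t\|$ for every $x'$. Therefore

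$$
|\imath(X,T,W)-\imath(X,T,\widehat W)|\le\kappa\sum_te_t\big(\sqrt N\|\widehat{\mathbf B}_t\|+\|\hat z_t\|+e_t\big).
$$

Finally, $\mathbb E\|\widehat{\mathbf B}_t\|^2\le\kappa$ and $\mathbb E\|\hat z_t\|^2\le\kappa N$. The Cauchy–Schwarz inequality completes the proof. ∎

### C. The Lower Bound

We may assume that $N$ is large. Let $\Delta=\lceil N^{3/4}\rceil$, $\delta=\Delta/N$ and $\xi=\sqrt\delta$. For $k\le(1-\xi)N$, put $x=1-k/N$ and

$$
\Theta_k(X)=\min_{\gamma>0}\big[J(k,\gamma)+x\langle c(\gamma/x)\rangle\big].
$$

The minimum is attained because $c$ diverges at $0$ and at $\infty$. At a minimizer,

$$
\gamma_t=\frac{x}{1+m_t(k,\gamma)} . \tag{13}
$$

Write $\Theta_k(X|T)$ for the average of $\Theta_k$ over the conditional laws of $X$ given $T$.

**Claim.** *For every $X$ satisfying the hypotheses of Theorem 2 and every $k$ with $\Delta\le k\le(1-\xi)N$, there is a finitely valued $T$ with $H(T)\le\kappa n\log N$ and*

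$$
\Theta_{k-\Delta}(X|T)\le\Theta_k(X)+\kappa\delta N^{-1/32}. \tag{14}
$$

The claim implies part (b). Let $k_0$ be the largest multiple of $\Delta$ not exceeding $(1-\xi)N$. Taking $\gamma_t=x$ shows that $\Theta_{k_0}(X)\le J_X+A(\xi+\delta)$. Apply the claim repeatedly, each time to the current conditional laws, until $k=0$. This takes at most $1/\delta$ steps. Let $V$ collect the variables $T$, so that $H(V)\le\kappa n\sqrt N$. By (13), $\Theta_0(X|V)$ is the sum in part (b).

We now prove the claim. Let $\gamma$ attain $\Theta_k(X)$, and write $O=O_{k,\gamma}$ and $m=m(k,\gamma)$.

*1) Stability of the MMSE.* By (13), the second derivative of $z\mapsto xc(z/x)$ is at most $(1+A)^2/\xi$ for $z\ge\gamma_t$. Minimality and (13) then give, for all $\theta>0$,

$$
J(k,\gamma+\theta)-J(k,\gamma)\ge\theta\langle m\rangle-\kappa\theta^2/\xi .
$$

Let $E$ be any further variable with $I(X;E|O)\le\ell nN$, and let $m^E$ be the MMSE vector given $(O,E)$. For a fresh side channel $S_\theta$,

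$$
I(X;S_\theta|O)\le I(X;E|O)+I(X;S_\theta|O,E)\le nN\big(\ell+\theta\langle m^E\rangle\big).
$$

Comparing the two bounds and optimizing over $\theta$ yields

$$
\langle m-m^E\rangle\le\kappa\sqrt{\ell/\xi}. \tag{15}
$$

*2) New observations.* Define

$$
\widetilde X(t)=X(t)-\mathbb E[X(t)|O],\quad \alpha_t=\frac{\|\widetilde X(t)\|^2}{N},\quad T_t=\delta\Big\lceil\frac{\alpha_t}{\delta}\Big\rceil,\quad s_t=\frac1{1+T_t}.
$$

Since $\alpha_t\le4A$, the vector $T$ has entropy at most $\kappa n\log N$. Let $S$ be a side channel with SNR vector $\delta s$ and fresh noise. Let $U$ consist of $\Delta$ fresh rows. By Appendix A and $\alpha_t\le T_t$,

$$
\frac{I(X;O,S|T)}{nN}\le J(k,\gamma)+\delta\langle\mathbb E[sT]\rangle+\frac{H(T)}{nN}. \tag{16}
$$

Each fresh row carries at most $n\log(1+A)$ nats, so we also have $I(X;T,S,U|O)\le\kappa\delta nN$.

*3) Posterior samples are nearly orthogonal.* Fix one row of $U$. Let $\mathcal F_t$ consist of $O$, $T$, $S$, the earlier rows of $U$, and the slots before $t$ of the fixed row. For each $t$, draw $X'(t)$ from the law of $X(t)$ given $\mathcal F_t$, using fresh randomness. Put

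$$
\widetilde X'(t)=X'(t)-\mathbb E[X(t)|O],\qquad\zeta_t=\widetilde X'(t)^H\widetilde X(t)/N .
$$

Choose $\omega_t\in\{\pm1,\pm\mathrm i\}$ such that $\Re(\bar\omega_t\zeta_t)\ge|\zeta_t|/\sqrt2$.

Let $E=(T,S,U,X',\omega)$. The samples $X'$ add no information about $X$ beyond $(O,T,S,U)$, and $\omega$ adds at most $n\log4$. Hence $I(X;E|O)\le\kappa\delta nN$.

For $\vartheta\ge0$, the estimator $\mathbb E[X(t)|O]+\vartheta\omega_t\widetilde X'(t)$ shows that

$$
\langle m-m^E\rangle\ge\sqrt2\,\vartheta\langle\mathbb E|\zeta|\rangle-A\vartheta^2 .
$$

Optimizing over $\vartheta$ and applying (15), we obtain

$$
\langle\mathbb E|\zeta|\rangle\le\kappa(\delta/\xi)^{1/4}\le\kappa N^{-1/32}. \tag{17}
$$

*4) Information in a fresh row.* In slot $t$, the output of the fixed row is equivalent to $y=\mathbf h\widetilde X(t)+z$, where $\mathbf h$ is independent of $(X,\mathcal F_t)$. Let $\mu_{\mathbf h}$ be the density of $y$ given $(\mathbf h,\mathcal F_t)$. Let $\mu_0$ be the $\mathcal{CN}(0,v)$ density, where $v=1+T_t$.

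Put $\alpha_t'=\|\widetilde X'(t)\|^2/N$, and let $z'$ be an independent copy of $z$. Given the two samples, the pair $(\mathbf h\widetilde X(t)+z,\ \mathbf h\widetilde X'(t)+z')$ is complex Gaussian, with variances $1+\alpha_t$ and $1+\alpha_t'$ and covariance $\zeta_t$. Evaluate its density on the diagonal, divide by $\mu_0$ and integrate. This gives

$$
\mathbb E\int\frac{\mu_{\mathbf h}^2}{\mu_0}=\mathbb E\,\frac{v^2}{|v-\zeta_t|^2-(T_t-\alpha_t)(T_t-\alpha_t')}\le1+\kappa\big(\mathbb E|\zeta_t|+\delta^2\big).
$$

The inequality uses $\alpha_t,\alpha_t'\in(T_t-\delta,T_t]$, which implies $|\zeta_t|\le T_t$ and $|v-\zeta_t|\ge1$.

We have $D(\mu_{\mathbf h}\|\mu_0)\le\int\mu_{\mathbf h}^2/\mu_0-1$ and $\mathbb E[|y|^2\,|\,\mathcal F_t]\ge v-\delta$. Therefore

$$
\begin{aligned}
h(y|\mathbf h,\mathcal F_t)&=\mathbb E\big[\log(\pi v)+|y|^2/v-D(\mu_{\mathbf h}\|\mu_0)\big]\\
&\ge\mathbb E\log(\pi ev)-\kappa\big(\mathbb E|\zeta_t|+\delta\big).
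\end{aligned}
$$

Subtract the noise entropy, sum over the slots and over the $\Delta$ rows, and use (17):

$$
\frac{I(X;U|O,S,T)}{nN}\ge\delta\langle\mathbb E\log(1+T)\rangle-\kappa\delta N^{-1/32}. \tag{18}
$$

*5) Exchanging rows for the side channel.* Let $\widehat J(j)$ be the average over $T$ of $J(j,\gamma+\delta s)$, computed for the conditional law of $X$ given $T$. By Lemma 3,

$$
\widehat J(k)=\frac{I(X;O,S|T)}{nN}+e_1,\qquad \widehat J(k+\Delta)=\frac{I(X;O,S,U|T)}{nN}+e_2,
$$

where $|e_1|,|e_2|\le\kappa\sqrt{(\log N)/N}\le\kappa\delta N^{-1/32}$.

Concavity in the number of rows gives

$$
\widehat J(k-\Delta)\le\widehat J(k)-\big[\widehat J(k+\Delta)-\widehat J(k)\big].
$$

Insert (16) and (18). Since $s_tT_t-\log(1+T_t)=-c(s_t)$, we obtain

$$
\widehat J(k-\Delta)\le J(k,\gamma)-\delta\langle\mathbb Ec(s)\rangle+\kappa\delta N^{-1/32}.
$$

Convexity of $c$ gives

$$
(x+\delta)\,c\Big(\frac{\gamma+\delta s}{x+\delta}\Big)\le x\,c(\gamma/x)+\delta\,c(s).
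$$

Average this over $t$ and $T$ and add it to the previous inequality. The left-hand side is at least $\Theta_{k-\Delta}(X|T)$, and the right-hand side is $\Theta_k(X)+\kappa\delta N^{-1/32}$. This proves (14) and completes the proof of Theorem 2. ∎
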